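\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
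\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Multiphase flows in porous media: a proof by duality]{Minimizing movements for multiphase flows in porous media: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canc\`es, Gallou\"et and Monsaingeon proved that the minimizing movement scheme for $N+1$ incompressible immiscible phases in a heterogeneous, anisotropic porous medium converges, along a subsequence, to a weak solution of the Darcy--Muskat system with capillary pressures. We give a short proof under the same assumptions. Each time step is solved by maximizing a dual functional, and the saturations come out as a Lipschitz function of the Kantorovich potentials. The pressures are then explicit, and the $H^1$ estimate follows by differentiating the entropy along the optimal transport. The proof uses no auxiliary parabolic flow, no bathtub principle and no approximation by positive data.
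\end{abstract}

\maketitle

\noindent{\small{\bf Keywords.} Multiphase flows, porous media, minimizing movements, Kantorovich duality, displacement convexity

\smallskip
\noindent{\bf AMS subject classification.} 35K65, 35A15, 49Q22, 76S05}

\tableofcontents

\section{Introduction}

\subsection{The multiphase flow model}

Let $\Om\subset\R^d$ be open, bounded and convex, let $T>0$, and put $Q=\Om\times(0,T)$. The unknowns are the volume contents $\bs=(s_0,\dots,s_N)\in\R_+^{N+1}$ and the pressures $\bp=(p_0,\dots,p_N)$ of $N+1$ fluids. With $\bs^*=(s_1,\dots,s_N)$, they obey
\begin{align}
&\partial_t s_i=\nabla\cdot\Big(\frac{s_i}{\mu_i}\K\nabla(p_i+\Psi_i)\Big),&&0\le i\le N,\label{eq:pde}\\
&s_0+\dots+s_N=\omega,\qquad p_i-p_0=\pi_i(\bs^*,x),&&1\le i\le N,\label{eq:closure}
\end{align}
with zero normal fluxes on $\partial\Om$ and with $\bs(\cdot,0)=\bs^0$. We keep the assumptions of \cite{CGM17}. Three of them are listed here, and a fourth, of geometric nature, is in \S\ref{ssec:geometry}.

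\begin{itemize}
\item[(A1)] The viscosities $\mu_i$ are positive constants. The potentials $\bPsi=(\Psi_i)_i$ are in $C^1(\Omb)$; gravity corresponds to $\Psi_i=-\rho_i\,\mathbf g\cdot x$. The porosity $\omega$ and the symmetric permeability tensor $\K$ are smooth on $\Omb$, with $0<\omega_\star\le\omega<1$ and $0<\kappa_\star\le\K\le\kappa^\star$.

\item[(A2)] On $\Upsilon=\{(\bs^*,x)\in\R_+^N\times\Omb: s_1+\dots+s_N\le\omega(x)\}$, the map $\bpi=(\pi_1,\dots,\pi_N)$ is $C^1$ and is the $\bs^*$-gradient of a uniformly convex potential $\Pi$. Thus, for some $\varpi_\star>0$,
\[
\big(\bpi(\bs^*,x)-\bpi(\hat\bs^*,x)\big)\cdot(\bs^*-\hat\bs^*)\ge\varpi_\star|\bs^*-\hat\bs^*|^2 .
\]

\item[(A3)] The datum $\bs^0$ belongs to
\[
\cX=\Big\{\bs\in L^1(\Om;\R_+^{N+1}):\ \textstyle\sum_i s_i=\omega\text{ a.e.}\Big\},
\]
and the masses $m_i=\int_\Om s_i^0$ are positive.
\end{itemize}
We may take $\Pi$ continuous, since subtracting $\Pi(0,x)$ only shifts the energy below by a constant.

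\begin{Def}\label{def:weak}
A measurable map $\bs:Q\to\R_+^{N+1}$ is a weak solution if there is $\bp\in L^2(0,T;H^1(\Om))^{N+1}$ such that \eqref{eq:closure} holds a.e.\ in $Q$ and, for all $i$ and all $\zeta\in C_c^\infty(\Omb\times[0,T))$,
\begin{equation}\label{eq:weak}
\iint_Q s_i\,\partial_t\zeta+\int_\Om s_i^0\,\zeta(\cdot,0)=\iint_Q\frac{s_i}{\mu_i}\K\nabla(p_i+\Psi_i)\cdot\nabla\zeta .
\end{equation}
\end{Def}

\subsection{Energy and Wasserstein geometry}

\subsubsection{The energy}
Let $\cA$ be the set of $\bs\in L^1(\Om;\R_+^{N+1})$ with $\int_\Om s_i=m_i$ for all $i$. We set
\[
\cE(\bs)=\int_\Om\big(\Pi(\bs^*,x)+\bs\cdot\bPsi\big)\quad\text{on }\cX,\qquad \cE=+\infty\quad\text{on }\cA\setminus\cX .
\]
The energy is bounded on $\cX$.

\subsubsection{The distance}\label{ssec:geometry}
The last assumption of \cite{CGM17} is the following.
\begin{itemize}
\item[(A4)] The data $\omega$ and $\K$ have smooth extensions to $\R^d$, with $\omega$ positive, $\K$ uniformly elliptic and $\K^{-1}\in C_b^2$. In the Riemannian manifold $M=(\R^d,\K^{-1})$, any two points of $\Om$ are joined by a minimizing geodesic contained in $\Om$.
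\end{itemize}
Then $M$ is complete and has bounded Ricci curvature. Let $\delta$ be its distance. For $a,b\in L^1(\Om;\R_+)$ of equal mass, $W^2(a,b)$ is the least value of $\int\delta^2\dd\theta$ over the measures $\theta$ with marginals $a$ and $b$. The distances of \cite{CGM17} are
\[
W_i^2=\mu_iW^2,\qquad \bW^2(\bs,\hat\bs)=\sum_{i=0}^NW_i^2(s_i,\hat s_i).
\]

\subsubsection{Three classical facts}\label{ssec:facts}
We use the following results on a single pair $a,b$ of densities with the same positive mass. All three theorems are also used in \cite{CGM17}.

\smallskip
\noindent\emph{Kantorovich duality} \cite[Theorem 5.10]{Villani}. One has
\begin{equation}\label{eq:K}
\frac12W^2(a,b)=\sup\Big\{\int_\Om(\phi a+\psi b):\ \phi,\psi\in C(\Omb),\ \phi(x)+\psi(y)\le\frac12\delta^2(x,y)\Big\}.
\end{equation}
If $(\phi,\psi)$ is optimal, we call $\phi$ a Kantorovich potential from $a$ to $b$.

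\smallskip
\noindent\emph{McCann's theorem} \cite{McCann}, \cite[Theorem 10.41]{Villani}. Let $\phi$ be any Lipschitz Kantorovich potential from $a$ to $b$, and put
\begin{equation}\label{eq:McC}
w=-\K\nabla\phi,\qquad X_t(x)=\exp_x(t\,w(x)),\qquad 0\le t\le1 .
\end{equation}
Then $X_1$ is the optimal map from $a$ to $b$, and for $a$-a.e.\ $x$ the curve $t\mapsto X_t(x)$ is the only minimizing geodesic from $x$ to $X_1(x)$. By (A4), this curve stays in $\Om$.

The choice of $\phi$ does not matter here. Indeed, for $(x,y)$ in the support of an optimal plan, $\frac12\delta^2(\cdot,y)-\phi$ is minimal at $x$. If $x\in\Om$ and $\phi$ is differentiable at $x$, the first variation formula forces every minimizing geodesic from $x$ to $y$ to start with velocity $w(x)$.

\smallskip
\noindent\emph{Displacement convexity} \cite[Theorems 8.7 and 17.15]{Villani}; see also \cite{CMS,LV}. Let $\nu=e^{-V}\mathrm{vol}_M$ with $V\in C^2$ and $\operatorname{Ric}+\operatorname{Hess}V\ge-\Lambda$, where $\Lambda\ge0$. Let $F\in C^2([0,\infty))$ be convex with $F(0)=0$, and suppose that $F'(r)-F(r)/r$ is nondecreasing and at most $1$. Then $(X_t)_\#a$ has a density $f_t$ with respect to $\nu$, and
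\begin{equation}\label{eq:DC}
\int F(f_t)\dd\nu\le(1-t)\int F(f_0)\dd\nu+t\int F(f_1)\dd\nu+\frac\Lambda2\,t(1-t)W^2(a,b).
\end{equation}
The usual statement concerns probability measures; to reduce to it, divide $a$, $b$ and $\nu$ by the mass of $a$. We fix a compactly supported $V\in C^2$ such that $\nu=\omega\dd x$ on $\Om$. Since the Ricci curvature is bounded, a suitable $\Lambda$ exists.

\subsection{The minimizing movement scheme and the main result}

For $\tau>0$, the scheme of Jordan, Kinderlehrer and Otto \cite{JKO} starts from $\bs^0$ and sets
\begin{equation}\label{eq:JKO}
\bs^n=\operatorname*{argmin}_{\bs\in\cA}\Big(\frac{\bW^2(\bs,\bs^{n-1})}{2\tau}+\cE(\bs)\Big),\qquad n\ge1 .
\end{equation}
We write $\bs^\tau(\cdot,t)=\bs^n$ for $(n-1)\tau<t\le n\tau$, and likewise for the other discrete quantities. We shall prove the main theorem of \cite{CGM17}.

\begin{thm}[{\cite[Theorem 1.2]{CGM17}}]\label{thm:main}
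Assume {\rm(A1)--(A4)}. The scheme \eqref{eq:JKO} has a unique solution for each $\tau>0$. For every sequence $\tau_k\to0$, a subsequence of $(\bs^{\tau_k})_k$ converges a.e.\ in $Q$ to a weak solution in the sense of Definition~\ref{def:weak}.
\end{thm}

\subsection{Aim of the paper and relation to earlier work}

The proof in \cite{CGM17} has two long stages. The first obtains an $H^1$ bound by the flow interchange technique \cite{MMS}. It requires an auxiliary drift-diffusion flow, parabolic regularity for that flow, its gradient flow structure \cite{Lisini}, and an evolution variational inequality. The second stage constructs the pressures. Following \cite{MRS}, the scheme is linearized for positive data, for which Kantorovich potentials are unique. Positivity is removed by a $\Gamma$-convergence argument that relies on the first stage, and the linearized problem is solved by a multicomponent bathtub theorem. The later account \cite{CGLM} follows the same route, and we know of no other proof in this generality.

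Here both stages are replaced by a single observation. In the dual of \eqref{eq:JKO}, the saturation constraint only enters through a strongly convex minimization over a simplex, performed at each point $x$ separately. A dual maximizer therefore gives at once the solution of the scheme, its Lipschitz regularity and the pressures, whether or not some phases vanish. With this regularity, the $H^1$ bound is the derivative of \eqref{eq:DC} at $t=0$. The common part of the pressures drops out of it because the saturations sum to one.

Several ingredients come from earlier work. Jacobs, Kim and Tong \cite{JKT} analyze the scheme for a single density through its dual problem, and a dynamic dual formulation of \eqref{eq:JKO} is used numerically in \cite{CGLM}. Combining Lipschitz regularity of the minimizers with geodesic convexity of the entropy is done in \cite{DSY} and \cite[Lemma 8]{DJ}, for Euclidean cross-diffusion systems without a saturation constraint. Inequality \eqref{eq:entropy} below is a form of the classical above-tangent inequality, see \cite{LV} and \cite[Chapter 23]{Villani}; we prove the version we need. From \cite{CGM17} we keep the expression of the multiplier as a minimum over the phases, the way of bounding the additive constants (Appendix~B there), and the standard energy and Taylor estimates. Our contribution is the dual treatment of the constrained system and the shorter proof that results. No lemma from these papers is assumed: besides \S\ref{ssec:facts} and elementary analysis, we only use the Aubin--Lions--Simon lemma.

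Section~\ref{sec:EL} solves one step of the scheme and defines the pressures. Section~\ref{sec:estimates} contains the one-step estimates, and Section~\ref{sec:limit} passes to the limit.

\section{The Euler--Lagrange equations by duality}\label{sec:EL}

\subsection{A pointwise problem}

We work with the saturations $\bu=\bs/\omega$, which take values in the simplex $\Sigma=\{\bu\in\R_+^{N+1}:\sum_iu_i=1\}$. With the convention $\pi_0=0$, define on $\Sigma\times\Omb$
\[
e(\bu,x)=\frac{\Pi(\omega(x)\bu^*,x)}{\omega(x)}+\bu\cdot\bPsi(x),\qquad q_i(\bu,x)=\pi_i(\omega(x)\bu^*,x)+\Psi_i(x).
\]
Then $\cE(\omega\bu)=\int_\Om\omega\,e(\bu,x)$, and $\bq=(q_0,\dots,q_N)$ is the $\bu$-gradient of $e$. Being $C^1$ on a compact convex set, $\bq$ is Lipschitz, say with constant $L$. On $\Sigma$ we have $|\bu-\hat\bu|^2\le(N+1)|\bu^*-\hat\bu^*|^2$. Hence (A2) gives, with $\gamma=\varpi_\star\omega_\star/(N+1)$,
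\begin{equation}\label{eq:mono}
\big(\bq(\bu,x)-\bq(\hat\bu,\hat x)\big)\cdot(\bu-\hat\bu)\ge\gamma|\bu-\hat\bu|^2-L|x-\hat x|\,|\bu-\hat\bu| .
\end{equation}

\begin{lem}\label{lem:point}
For $\bz\in\R^{N+1}$ and $x\in\Omb$, the minimum
\[
G(\bz,x)=\min_{\bu\in\Sigma}\big(e(\bu,x)+\bz\cdot\bu\big)
\]
is attained at a unique point $\bU(\bz,x)$. The map $\bU$ is Lipschitz, and $\bu=\bU(\bz,x)$ satisfies
\begin{equation}\label{eq:KKT}
q_i(\bu,x)+z_i=\min_j\big(q_j(\bu,x)+z_j\big)\qquad\text{whenever }u_i>0 .
\end{equation}
\end{lem}

\begin{proof}
A minimizer $\bu$ exists by compactness, and it satisfies
\[
\big(\bq(\bu,x)+\bz\big)\cdot(\hat\bu-\bu)\ge0\qquad\text{for all }\hat\bu\in\Sigma .
\]
In other words, $\bu$ minimizes over $\Sigma$ the linear form with coefficients $q_i(\bu,x)+z_i$. This gives \eqref{eq:KKT}. Now let $\hat\bu$ be a minimizer for $(\hat\bz,\hat x)$. Adding the two variational inequalities and using \eqref{eq:mono}, we find
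\[
\gamma|\bu-\hat\bu|\le|\bz-\hat\bz|+L|x-\hat x| .
\]
This proves both uniqueness and the Lipschitz bound.
\end{proof}

\subsection{Solution of the scheme}

\begin{prop}\label{prop:step}
Let $\bs^{n-1}\in\cX\cap\cA$. Then \eqref{eq:JKO} has a unique solution $\bs^n=\omega\bu^n\in\cX\cap\cA$. There is a Lipschitz map $\bphi^n:\Omb\to\R^{N+1}$ such that
\[
\bu^n(x)=\bU(\bphi^n(x),x)
\]
and such that each $\frac{\tau}{\mu_i}\varphi_i^n$ is a Kantorovich potential from $s_i^n$ to $s_i^{n-1}$. In particular $\bu^n$ is Lipschitz.
\end{prop}

\begin{proof}
Put $c_i=\frac{\mu_i}{2\tau}\delta^2$. Call a pair $\bphi,\bpsi\in C(\Omb;\R^{N+1})$ admissible if $\varphi_i(x)+\psi_i(y)\le c_i(x,y)$ for all $i,x,y$. On this convex set we maximize
\[
J(\bphi,\bpsi)=\int_\Om\omega\,G(\bphi(x),x)+\int_\Om\bpsi\cdot\bs^{n-1}.
\]

\emph{Step 1: there is a Lipschitz maximizer.}
In this step $C$ may depend on $\tau$. The functional $J$ is nondecreasing in every component. Along a maximizing sequence we may thus replace $\varphi_i$ by $\min_y(c_i(\cdot,y)-\psi_i(y))$, and then $\psi_i$ by $\min_x(c_i(x,\cdot)-\varphi_i(x))$. All these functions are Lipschitz with a common constant, and $\alpha_i=\max\varphi_i$ satisfies
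\[
|\varphi_i-\alpha_i|+|\psi_i+\alpha_i|\le C .
\]
Adding one constant to all the $\varphi_i$ and subtracting it from all the $\psi_i$ leaves $J$ unchanged, because $\int_\Om\omega=\sum_im_i$. So we may assume that $\min_i\alpha_i=0$, say $\alpha_j=0$. Using the $j$-th vertex of $\Sigma$ as a competitor in the definition of $G$, we get $G(\bphi(x),x)\le\max e$. Hence
\[
J(\bphi,\bpsi)\le C-\sum_im_i\alpha_i .
\]
As $m_i>0$ and $\alpha_i\ge0$, the $\alpha_i$ stay bounded along the sequence. Since $J$ is continuous for uniform convergence, the Arzel\`a--Ascoli theorem yields a Lipschitz maximizer $(\bphi^n,\bpsi^n)$. We \emph{define} $\bu^n=\bU(\bphi^n,\cdot)$ and $\bs^n=\omega\bu^n\in\cX$.

\emph{Step 2: the maximizer consists of Kantorovich potentials.}
Let $(\bphi,\bpsi)$ be admissible and let $\bphi_t=\bphi^n+t(\bphi-\bphi^n)$ for $0<t<1$. By the definition of $G$,
\[
G(\bphi_t,x)-G(\bphi^n,x)\ge t\,\bU(\bphi_t,x)\cdot(\bphi-\bphi^n).
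\]
Insert this in $J(\bphi_t,\bpsi^n+t(\bpsi-\bpsi^n))\le J(\bphi^n,\bpsi^n)$, divide by $t$ and let $t\to0$. Since $\bU$ is continuous,
\begin{equation}\label{eq:first}
\int_\Om\big(\bphi\cdot\bs^n+\bpsi\cdot\bs^{n-1}\big)\le\int_\Om\big(\bphi^n\cdot\bs^n+\bpsi^n\cdot\bs^{n-1}\big).
\end{equation}
We now vary only the $i$-th pair in \eqref{eq:first}. The choices $(\varphi_i^n\pm1,\psi_i^n\mp1)$ give $\int_\Om s_i^n=m_i$, so $\bs^n\in\cA$. Arbitrary choices then show that $\frac\tau{\mu_i}(\varphi_i^n,\psi_i^n)$ is optimal in \eqref{eq:K} for $a=s_i^n$ and $b=s_i^{n-1}$.

\emph{Step 3: $\bs^n$ is the unique minimizer.}
For any $\bs=\omega\bu\in\cX\cap\cA$, by \eqref{eq:K} and the definition of $G$,
\[
\frac{\bW^2(\bs,\bs^{n-1})}{2\tau}+\cE(\bs)\ge\int_\Om\omega\big(e(\bu,x)+\bphi^n\cdot\bu\big)+\int_\Om\bpsi^n\cdot\bs^{n-1}\ge J(\bphi^n,\bpsi^n).
\]
For $\bs=\bs^n$ both inequalities are equalities. The second is strict unless $\bu=\bu^n$ a.e.
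\end{proof}

\subsection{The discrete pressures}

Write $\bq^n(x)=\bq(\bu^n(x),x)$ and set
\begin{equation}\label{eq:pressures}
\lambda^n=\min_j\,(q_j^n+\varphi_j^n)-k^n,\qquad h_i^n=q_i^n-\lambda^n,\qquad p_i^n=h_i^n-\Psi_i,
\end{equation}
where the constant $k^n$ is chosen so that $\int_\Om\lambda^n=0$. All these functions are Lipschitz. Their Lipschitz constants depend on $\tau$ and will not enter any uniform estimate.

\begin{coro}\label{cor:EL}
For all $i$ and all $n\ge1$,
\begin{equation}\label{eq:EL}
p_i^n-p_0^n=\pi_i(\bs^{n*},x)\ \text{ in }\Om,\qquad \nabla h_i^n=-\nabla\varphi_i^n\ \text{ a.e.\ in }\{s_i^n>0\}.
\end{equation}
\end{coro}

\begin{proof}
The first identity holds by definition. By \eqref{eq:KKT}, $h_i^n+\varphi_i^n=k^n$ on the open set $\{s_i^n>0\}$, which gives the second.
\end{proof}

\section{One-step estimates}\label{sec:estimates}

From now on, $c$ and $C$ are positive constants independent of $n$ and $\tau$. We abbreviate $\bW_n=\bW(\bs^n,\bs^{n-1})$ and $W_{i,n}=W_i(s_i^n,s_i^{n-1})$. The entropy
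\[
\cH(s)=\int_\Om s\log\frac s\omega
\]
is bounded on $\{0\le s\le\omega\}$.

\subsection{Transport of one phase}

\begin{lem}\label{lem:transport}
For all $i$, all $n\ge1$ and all $\xi\in C^2(\Omb)$,
\begin{gather}
\frac{\tau^2}{\mu_i}\int_\Om s_i^n\,\K\nabla h_i^n\cdot\nabla h_i^n=W_{i,n}^2,\label{eq:speed}\\
\Big|\int_\Om(s_i^n-s_i^{n-1})\,\xi+\frac\tau{\mu_i}\int_\Om s_i^n\,\K\nabla h_i^n\cdot\nabla\xi\Big|\le C\|\xi\|_{C^2}W_{i,n}^2,\label{eq:consistency}\\
\tau\int_\Om\omega\,\K\nabla h_i^n\cdot\nabla u_i^n\le\mu_i\big(\cH(s_i^{n-1})-\cH(s_i^n)\big)+\frac\Lambda2W_{i,n}^2 .\label{eq:entropy}
\end{gather}
\end{lem}

\begin{proof}
Apply \S\ref{ssec:facts} with $a=s_i^n$, $b=s_i^{n-1}$ and $\phi=\frac\tau{\mu_i}\varphi_i^n$. By \eqref{eq:EL}, the velocity in \eqref{eq:McC} is
\[
w=\frac\tau{\mu_i}\K\nabla h_i^n\qquad\text{a.e.\ in }\{a>0\}.
\]
For $a$-a.e.\ $x$ we have $\delta^2(x,X_1(x))=\K^{-1}w\cdot w$. Integrating against $a$ gives \eqref{eq:speed}.

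The geodesic equation gives $|\ddot X_t|\le C|\dot X_t|^2\le C\delta^2(x,X_1(x))$. By Taylor's formula,
\[
\big|\xi(X_1(x))-\xi(x)-w(x)\cdot\nabla\xi(x)\big|\le C\|\xi\|_{C^2}\,\delta^2(x,X_1(x)).
\]
Integrating against $a$ and using $(X_1)_\#a=b$ gives \eqref{eq:consistency}.

For \eqref{eq:entropy} we regularize the logarithm, since $a$ may vanish. For $\eps>0$, let $F_\eps(r)=r\log(r+\eps)$. Then
\[
F_\eps'(r)-\frac{F_\eps(r)}r=\frac r{r+\eps},\qquad rF_\eps''(r)=1-\frac{\eps^2}{(r+\eps)^2}\in[0,1],
\]
so \eqref{eq:DC} applies to $F_\eps$. The densities $f_t$ vanish outside $\Om$, and $f_0=u_i^n$, $f_1=s_i^{n-1}/\omega$. Convexity of $F_\eps$ gives
\[
\int_\Om\omega\big(F_\eps(f_t)-F_\eps(f_0)\big)\ge\int_\Om\omega F_\eps'(f_0)(f_t-f_0)=\int_\Om a\big(F_\eps'(f_0\circ X_t)-F_\eps'(f_0)\big).
\]
Combine this with \eqref{eq:DC}, divide by $t$ and let $t\to0$. The function $F_\eps'(f_0)$ is Lipschitz by Proposition~\ref{prop:step}, so Rademacher's theorem and dominated convergence yield
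\[
\int_\Om\omega\,f_0F_\eps''(f_0)\,\nabla f_0\cdot w\le\int_\Om\omega\big(F_\eps(f_1)-F_\eps(f_0)\big)+\frac\Lambda2W^2(a,b).
\]
As $\eps\to0$, the factor $f_0F_\eps''(f_0)$ converges boundedly to $\mathbf 1_{\{f_0>0\}}$, and the integral on the right tends to $\cH(b)-\cH(a)$. Since $\nabla f_0=0$ a.e.\ in $\{f_0=0\}$, multiplying by $\mu_i$ gives \eqref{eq:entropy}.
\end{proof}

\subsection{Bounds on the saturations and the pressures}

\begin{prop}\label{prop:bounds}
For all $n\ge1$,
\begin{gather}
c\,\tau\|\nabla\bu^n\|_{L^2}^2\le C\tau+\frac\Lambda2\bW_n^2+\sum_{i=0}^N\mu_i\big(\cH(s_i^{n-1})-\cH(s_i^n)\big),\label{eq:H1u}\\
\|\bp^n\|_{H^1}^2\le C\Big(1+\|\nabla\bu^n\|_{L^2}^2+\frac{\bW_n^2}{\tau^2}\Big).\label{eq:H1p}
\end{gather}
\end{prop}

\begin{proof}
Let $x\in\Om$ be a point where $\bu^n$, $\bq^n$ and $\lambda^n$ are differentiable, and let $v\in\R^d$. Apply \eqref{eq:mono} to $(\bu^n(x+tv),x+tv)$ and $(\bu^n(x),x)$, divide by $t^2$ and let $t\to0$. We get
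\[
\partial_v\bq^n\cdot\partial_v\bu^n\ge\gamma|\partial_v\bu^n|^2-L|v|\,|\partial_v\bu^n|\ge\frac\gamma2|\partial_v\bu^n|^2-\frac{L^2}{2\gamma}|v|^2 .
\]
Sum over the $d$ columns $v$ of $\K(x)^{1/2}$. Since $\sum_i\nabla u_i^n=0$, the multiplier $\lambda^n$ does not contribute, and
\[
\sum_i\K\nabla h_i^n\cdot\nabla u_i^n=\sum_i\K\nabla q_i^n\cdot\nabla u_i^n\ge\frac{\gamma\kappa_\star}2|\nabla\bu^n|^2-C .
\]
Summing \eqref{eq:entropy} over $i$ now gives \eqref{eq:H1u}.

Next, average the identities $\nabla\lambda^n=\nabla q_i^n-\nabla h_i^n$ with the weights $u_i^n$. By Jensen's inequality,
\[
|\nabla\lambda^n|^2\le2|\nabla\bq^n|^2+2\sum_iu_i^n|\nabla h_i^n|^2 .
\]
We have $|\nabla\bq^n|\le C(1+|\nabla\bu^n|)$ because $\bq$ is Lipschitz. By \eqref{eq:speed}, the integral of the last sum is at most $C\bW_n^2/\tau^2$. As $\lambda^n$ has zero mean, the Poincar\'e--Wirtinger inequality bounds $\|\lambda^n\|_{H^1}^2$ by the right-hand side of \eqref{eq:H1p}. Finally, $p_i^n=q_i^n-\Psi_i-\lambda^n$ and $\bq$ is bounded, so \eqref{eq:H1p} follows.
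\end{proof}

\section{Convergence to a weak solution}\label{sec:limit}

The scheme is uniquely solvable by Proposition~\ref{prop:step} and induction on $n$. We now prove the rest of Theorem~\ref{thm:main}. Let $\tau\le1$ and $n_\tau=\lceil T/\tau\rceil$.

\subsection{Estimates integrated in time}

Taking $\bs^{n-1}$ as a competitor in \eqref{eq:JKO} gives $\bW_n^2\le2\tau(\cE(\bs^{n-1})-\cE(\bs^n))$. Since $\cE$ is bounded on $\cX$,
\begin{equation}\label{eq:total}
\sum_{n\ge1}\bW_n^2\le C\tau .
\end{equation}
Sum \eqref{eq:H1u} over $1\le n\le n_\tau$. The entropy terms telescope and $\cH$ is bounded, so $\sum_{n\le n_\tau}\tau\|\nabla\bu^n\|_{L^2}^2\le C$. Together with \eqref{eq:H1p}, \eqref{eq:total} and $\bs^n=\omega\bu^n$, this gives
\begin{equation}\label{eq:L2H1}
\sum_{n=1}^{n_\tau}\tau\big(\|\bs^n\|_{H^1}^2+\|\bp^n\|_{H^1}^2\big)\le C .
\end{equation}

\subsection{Compactness}

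We use the Aubin--Lions--Simon lemma in the following form \cite[Theorem 5]{Simon}. Let $B_0\subset B\subset Y$ be Banach spaces, the first embedding being compact and the second continuous. A bounded family in $L^1(0,T;B_0)$ is relatively compact in $L^1(0,T;B)$ if $\|f(\cdot+\sigma)-f\|_{L^1(0,T-\sigma;Y)}\to0$ as $\sigma\to0$, uniformly over the family.

Take $B_0=H^1(\Om)$, $B=L^2(\Om)$ and $Y=C^2(\Omb)'$. By \eqref{eq:consistency}, \eqref{eq:total} and \eqref{eq:L2H1},
\[
\sum_{n=1}^{n_\tau}\|s_i^n-s_i^{n-1}\|_Y\le C\sum_{n=1}^{n_\tau}\big(\tau\|\nabla h_i^n\|_{L^2}+\bW_n^2\big)\le C .
\]
Each jump of $s_i^\tau$ lies between $t$ and $t+\sigma$ for a set of times $t$ of measure at most $\sigma$. Hence $\|s_i^\tau(\cdot+\sigma)-s_i^\tau\|_{L^1(0,T-\sigma;Y)}\le C\sigma$, and the lemma applies. Along a subsequence of $(\tau_k)$ we therefore have
\begin{equation}\label{eq:conv}
\bs^\tau\to\bs\ \text{ a.e.\ in }Q,\qquad \bp^\tau\rightharpoonup\bp\ \text{ in }L^2(0,T;H^1(\Om))^{N+1}.
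\end{equation}

\subsection{Passage to the limit}

The conditions $s_i^\tau\ge0$ and $\sum_is_i^\tau=\omega$ pass to the limit. By dominated convergence, $s_i^\tau\to s_i$ and $\pi_i(\bs^{\tau*},x)\to\pi_i(\bs^*,x)$ in $L^2(Q)$. The first identity in \eqref{eq:EL} then shows that \eqref{eq:closure} holds.

Let $\zeta\in C_c^\infty(\Omb\times[0,T))$, extended by zero for $t\ge T$. Put $\zeta^\tau(\cdot,t)=\zeta(\cdot,(n-1)\tau)$ for $(n-1)\tau<t\le n\tau$. For small $\tau$, this function vanishes when $t>(n_\tau-1)\tau$. Summation by parts gives
\[
\sum_{n=1}^{n_\tau}\int_\Om(s_i^n-s_i^{n-1})\,\zeta(\cdot,(n-1)\tau)=-\int_\Om s_i^0\,\zeta(\cdot,0)-\iint_Qs_i^\tau\,\partial_t\zeta .
\]
Apply \eqref{eq:consistency} with $\xi=\zeta(\cdot,(n-1)\tau)$ and sum over $n$. By \eqref{eq:total},
\[
\iint_Qs_i^\tau\,\partial_t\zeta+\int_\Om s_i^0\,\zeta(\cdot,0)=\iint_Q\frac{s_i^\tau}{\mu_i}\K\nabla(p_i^\tau+\Psi_i)\cdot\nabla\zeta^\tau+O(\tau).
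\]
Here $s_i^\tau\nabla\zeta^\tau\to s_i\nabla\zeta$ strongly in $L^2(Q)$, while $\nabla p_i^\tau\rightharpoonup\nabla p_i$ weakly by \eqref{eq:conv}. Letting $\tau\to0$ along the subsequence gives \eqref{eq:weak}. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{CGLM} C.~Canc\`es, T.~O. Gallou\"et, M.~Laborde and L.~Monsaingeon, \emph{Simulation of multiphase porous media flows with minimizing movement and finite volume schemes}, European J. Appl. Math. 30 (2019), 1123--1152. arXiv:1802.01321.

\bibitem{CGM17} C.~Canc\`es, T.~O. Gallou\"et and L.~Monsaingeon, \emph{Incompressible immiscible multiphase flows in porous media: a variational approach}, Anal. PDE 10 (2017), 1845--1876. arXiv:1607.04009.

\bibitem{CMS} D.~Cordero-Erausquin, R.~J. McCann and M.~Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

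\bibitem{DSY} R.~Ducasse, F.~Santambrogio and H.~Yolda\c{s}, \emph{A cross-diffusion system obtained via (convex) relaxation in the JKO scheme}, arXiv:2111.13764.

\bibitem{DJ} M.~Dus and A.~J\"ungel, \emph{A review of compactness methods for cross-diffusion systems seen as Wasserstein gradient flows}, arXiv:2604.01819.

\bibitem{JKT} M.~Jacobs, I.~Kim and J.~Tong, \emph{The $L^1$-contraction principle in optimal transport}, arXiv:2006.09557.

\bibitem{JKO} R.~Jordan, D.~Kinderlehrer and F.~Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998), 1--17.

\bibitem{Lisini} S.~Lisini, \emph{Nonlinear diffusion equations with variable coefficients as gradient flows in Wasserstein spaces}, ESAIM Control Optim. Calc. Var. 15 (2009), 712--740.

\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.

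\bibitem{MMS} D.~Matthes, R.~J. McCann and G.~Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations 34 (2009), 1352--1397.

\bibitem{MRS} B.~Maury, A.~Roudneff-Chupin and F.~Santambrogio, \emph{A macroscopic crowd motion model of gradient flow type}, Math. Models Methods Appl. Sci. 20 (2010), 1787--1821.

\bibitem{McCann} R.~J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. 11 (2001), 589--608.

\bibitem{Simon} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Villani} C.~Villani, \emph{Optimal Transport: Old and New}, Grundlehren Math. Wiss. 338, Springer, 2009.

\end{thebibliography}

\end{document}
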